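\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\given}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{P}{\to}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asspt}[thm]{Assumption}

\title{A Direct Proof of the Semi-parametric Bernstein-von Mises Theorem in Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a function and its image under a linear operator, both observed in white noise, where the operator depends on an unknown scalar. Magra, van der Vaart and van Zanten proved a Bernstein-von Mises theorem in total variation for this scalar, by verifying the conditions of a general semi-parametric theorem. We give a short, direct proof, based on two expansions of the likelihood and a single change of variables. It needs fewer assumptions. The posterior distribution in the model with known operator plays no role, and the prior has to be stable only under shifts of order $n^{-1/2}$.
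\end{abstract}

\section{Introduction}

In many statistical inverse problems the forward operator contains a physical constant, such as a diffusivity or the location of a convolution kernel, and this constant is of more interest than the unknown function on which the operator acts. A Bayesian analysis puts a prior on both and reports the marginal posterior distribution of the constant. Whether the resulting credible intervals are confidence intervals is then a semi-parametric question.

Magra, van der Vaart and van Zanten \cite{MVZ} studied this question in the following model. Let $H$ be a real separable Hilbert space, let $\Theta\subset\RR$ be compact, and let $K_\theta:H\to H$ be linear operators indexed by $\theta\in\Theta$. The observation $X^n=(X^{(1)},X^{(2)})$ is given by
\begin{equation}\label{eq:model}
X^{(1)}=f+\frac1{\sqrt n}W_1,\qquad X^{(2)}=K_\theta f+\frac1{\sqrt n}W_2,
\end{equation}
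for independent iso-Gaussian processes $W_1$ and $W_2$ on $H$. Their main result, Theorem~2.3 in \cite{MVZ}, is a Bernstein-von Mises (BvM) theorem in total variation for $\theta$, which they apply to the heat equation and to semi-blind deconvolution.

The proof in \cite{MVZ} has two layers. The first is a uniform expansion of the likelihood along a least favorable transformation, in which two shrinking Gaussian processes are controlled by entropy bounds. The second is Theorem~12.9 in \cite{GV}, which goes back to Castillo \cite{Castillo}. That theorem transports every pair $(\theta,f)$ to the true value $\theta_0$, and so compares the posterior with a second posterior, computed as if $\theta_0$ were known. The later extension \cite{MV} follows the same route.

Our main result is Theorem~\ref{thm:main}. It contains the theorem of \cite{MVZ}, which is restated as Corollary~\ref{cor:MVZ}, and its proof uses neither a general BvM theorem nor a second posterior. The proof rests on the fact that the posterior has total mass one. A change of the parameter that costs little prior mass can therefore not increase the likelihood by much, except on a set of small posterior probability. We use this twice. First, if $\sqrt n|\theta-\theta_0|$ is large, then one of two such changes increases the likelihood by a large factor, and this gives the rate $n^{-1/2}$. Second, a step in the least favorable direction bounds the marginal posterior density from below by a normal density, and between probability densities a one-sided bound suffices. Besides the formula for the likelihood, the only result we quote is that a Gaussian process with a finite entropy integral is bounded.

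Several ingredients have been used before. Shifting the prior in the least favorable direction is the idea of \cite{Castillo}. Shifts of order $n^{-1/2}$, without a second posterior, appear in \cite{CR} and, closest to our setting, in \cite{FNV}, and an infinitesimal version is developed in \cite{Rosa}. The general theorems of these three papers give weak convergence, by Laplace transforms or Stein's method. The theorem of \cite{FNV} also asks for a likelihood remainder that is at most linear in $\sqrt n|\theta-\theta_0|$, where our assumptions give a quadratic one. Comparing the posterior and normal densities at two points is a device from the parametric theory, see the proof of Theorem~10.1 in \cite{vdV} and \cite{KV}. What we add is the argument for the rate, and its combination with a one-sided form of this comparison.

\subsection{Organization of the paper}
Section~\ref{sec:result} describes the setting, states the theorem and derives the result of \cite{MVZ} from it. The theorem is proved in Section~\ref{sec:proofs}.

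\subsection{Notation}
We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $H$, and $A^*$ for the adjoint of an operator $A$. Its operator norm is $\|A\|$, or $\|A\|_{H\to S}$ if it is viewed as a map into a normed space $S$. The covering number of a set $T\subset H$ by balls of radius $\eps$ is $N(\eps,T,\|\cdot\|)$. The total variation distance $\|\cdot\|_{\rm TV}$ is the $L^1$-distance between densities, and $x^+=\max(x,0)$.

\section{General results}\label{sec:result}

The noise in \eqref{eq:model} is represented as $W_i(g)=\sum_k Z_{i,k}\ip{g,e_k}$, for an orthonormal basis $(e_k)$ of $H$ and independent standard normal variables $Z_{i,k}$. We denote the law of $X^n$ by $P^n_{\theta,f}$ and the true parameter by $(\theta_0,f_0)$. Under the true law the log-likelihood ratio is
\begin{equation}\label{eq:lik}
\begin{split}
\log\frac{dP^n_{\theta,f}}{dP^n_{\theta_0,f_0}}
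&=\sqrt n\,W_1(f-f_0)-\frac n2\|f-f_0\|^2\\
&\qquad+\sqrt n\,W_2(K_\theta f-K_{\theta_0}f_0)-\frac n2\|K_\theta f-K_{\theta_0}f_0\|^2 .
\end{split}
\end{equation}
The prior is a product $\Pi=\pi_\theta\times\pi_f$, where $\pi_\theta$ has a Lebesgue density $w$ that is continuous and positive on $\Theta$. The posterior distribution is called \emph{consistent} at $(\theta_0,f_0)$ if, for some $\eps_n\to0$,
\[
\Pi\bigl(|\theta-\theta_0|<\eps_n,\ \|f-f_0\|<\eps_n\given X^n\bigr)\toP1 .
\]

The conditions on the operators are those of \cite{MVZ}. They involve a normed space $S\subset H$, with a norm stronger than that of $H$, such that
\begin{equation}\label{eq:entropy}
\int_0^1\sqrt{\log N\bigl(\eps,\{g:\|g\|_S\le1\},\|\cdot\|\bigr)}\,d\eps<\infty .
\end{equation}

\begin{asspt}\label{asspt}
For every $f\in H$ the map $\theta\mapsto K_\theta f$ is differentiable in $H$, with derivative $\dot K_\theta f$. For some constants $D_0,D_1,D_2$ and all $\theta\in\Theta$,
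\begin{enumerate}
\item[(i)] $\|K_\theta\|\le D_0$ and $\|\dot K_\theta\|\le D_0$,
\item[(ii)] $\|K_\theta-K_{\theta_0}\|_{H\to S}\le D_1|\theta-\theta_0|$,
\item[(iii)] $\|K_\theta-K_{\theta_0}-(\theta-\theta_0)\dot K_{\theta_0}\|_{H\to S}\le D_2(\theta-\theta_0)^2$.
\end{enumerate}
\end{asspt}

We abbreviate $K=K_{\theta_0}$ and $\dot K=\dot K_{\theta_0}$. The \emph{least favorable direction} at $(\theta_0,f)$ is $\gamma_f=(I+K^*K)^{-1}K^*\dot Kf$, and we put $\gamma=\gamma_{f_0}$. Set
\begin{equation}\label{eq:Ja}
J=\|\dot Kf_0\|^2,\qquad a=\|\gamma\|^2+\|K\gamma\|^2=\ip{K\gamma,\dot Kf_0},
\end{equation}
where the last equality holds because $(I+K^*K)\gamma=K^*\dot Kf_0$. The \emph{efficient Fisher information} is
\[
\tilde I=\|\gamma\|^2+\|\dot Kf_0-K\gamma\|^2=J-a .
\]
It can vanish only if $\gamma=0$ and $\dot Kf_0=0$. If $\dot Kf_0\ne0$, we may therefore define
\begin{equation}\label{eq:Delta}
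\Delta=\tilde I^{-1}\bigl(W_2(\dot Kf_0)-W_1(\gamma)-W_2(K\gamma)\bigr),
\end{equation}
which has the $N(0,\tilde I^{-1})$-distribution. The \emph{Bernstein-von Mises theorem at $(\theta_0,f_0)$} is the assertion that, in $P^n_{\theta_0,f_0}$-probability,
\begin{equation}\label{eq:bvm}
\Bigl\|\Pi(\theta\in\cdot\given X^n)-N\Bigl(\theta_0+\frac{\Delta}{\sqrt n},\frac1{n\tilde I}\Bigr)\Bigr\|_{\rm TV}\to0 .
\end{equation}

\begin{thm}\label{thm:main}
Let \eqref{eq:entropy} and Assumption~\ref{asspt} hold, let $\dot Kf_0\neq0$, and let the posterior distribution be consistent at $(\theta_0,f_0)$, with $\theta_0$ interior to $\Theta$. Suppose that there are $\gamma_n\to\gamma$ in $H$ and measurable sets $H_n\subset H$ with $\Pi(f\in H_n\given X^n)\toP1$, such that
\begin{equation}\label{eq:bias}
\sqrt n\sup_{f\in H_n}\bigl|\ip{f-f_0,(I+K^*K)(\gamma_f-\gamma_n)}\bigr|\to0
\end{equation}
and such that, for every fixed $s\in\RR$, uniformly in measurable sets $A\subset H_n$,
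\begin{equation}\label{eq:shift}
\pi_f(A)\le\bigl(1+o(1)\bigr)\,\pi_f\bigl(A+s\gamma_n/\sqrt n\bigr).
\end{equation}
Then \eqref{eq:bvm} holds.
\end{thm}

Condition \eqref{eq:bias} is the bias condition of \cite{MVZ}. Condition \eqref{eq:shift} is a one-sided version of their prior shift condition, restricted to shifts of order $n^{-1/2}$. To state their theorem, let $\pi_{f+g}$ be the law of $f+g$ if $f\sim\pi_f$, and let $\Pi^{\theta=\theta_0}(\cdot\given X^n)$ be the posterior distribution of $f$ when $\theta_0$ is known.

\begin{cor}[Theorem~2.3 in \cite{MVZ}]\label{cor:MVZ}
Let \eqref{eq:entropy} and Assumption~\ref{asspt} hold, let $\dot Kf_0\neq0$, and let the posterior distribution be consistent at $(\theta_0,f_0)$. Suppose that there are $\gamma_n\to\gamma$ in $H$ and sets $\Theta_n\subset\Theta$ and $H_n\subset H$, with $\sqrt n(\Theta_n-\theta_0)\uparrow\RR$, that satisfy \eqref{eq:bias} and
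\begin{gather}
\Pi(\Theta_n\times H_n\given X^n)\toP1,\qquad
\inf_{\theta\in\Theta_n}\Pi^{\theta=\theta_0}\bigl(H_n+(\theta-\theta_0)\gamma_n\given X^n\bigr)\toP1,\label{eq:oldmass}\\
\sup_{\theta\in\Theta_n,\,f\in H_n}\frac{\bigl|\log(d\pi_{f+(\theta-\theta_0)\gamma_n}/d\pi_f)(f)\bigr|}{1+n(\theta-\theta_0)^2}\to0.\label{eq:oldshift}
\end{gather}
Then \eqref{eq:bvm} holds.
\end{cor}

\begin{proof}
Since $\sqrt n(\Theta_n-\theta_0)\uparrow\RR$, the point $\theta_0$ is interior to $\Theta$.\footnote{This is immediate if the sets eventually contain every bounded interval. It remains true if they merely increase with union $\RR$. By Baire's theorem one of them is then dense in some $[\alpha,\beta]$ with $0<\alpha<\beta$, so that the closed set $\Theta$ contains $\theta_0+[\alpha,\beta]/\sqrt n$ for all large $n$. These intervals cover a set $(\theta_0,\theta_0+\delta)$, and the left side is treated likewise.} For fixed $s$ and large $n$ we can take $\theta=\theta_0-s/\sqrt n$ in \eqref{eq:oldshift}. The measure $A\mapsto\pi_f(A+s\gamma_n/\sqrt n)$ thus has a $\pi_f$-density that tends to 1 uniformly on $H_n$, which gives \eqref{eq:shift}. Finally $\Pi(f\in H_n\given X^n)\toP1$ by the first part of \eqref{eq:oldmass}, and Theorem~\ref{thm:main} applies.
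\end{proof}

The second part of \eqref{eq:oldmass} was not used, and can be deleted from the theorem of \cite{MVZ}.

\section{Proofs}\label{sec:proofs}

We translate $\Theta$ so that $\theta_0=0$, and write $\ell_n(h,f)$ for \eqref{eq:lik} as a function of $f$ and the local parameter $h=\sqrt n\,\theta$. Take $\eps_n\to0$ as in the definition of consistency, enlarged if necessary so that $\sqrt n\eps_n\to\infty$, and put $T_n=[-\sqrt n\eps_n,\sqrt n\eps_n]$. Intersecting $H_n$ with the ball of radius $\eps_n$ around $f_0$ preserves all conditions of the theorem, so we assume that $H_n$ lies in this ball.

We use the same $W_1,W_2$ for every $n$. It is enough to prove that each subsequence has a further subsequence along which \eqref{eq:bvm} holds almost surely. Hence we may assume that, almost surely,
\begin{equation}\label{eq:as}
\Pi\bigl((h,f)\in T_n\times H_n\given X^n\bigr)\to1,\qquad W_1(\gamma_n)\to W_1(\gamma),\qquad W_2(K\gamma_n)\to W_2(K\gamma).
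\end{equation}

Dudley's theorem (\cite{Dudley}, or Corollary~2.2.9 in \cite{VW}) states that an iso-Gaussian process is almost surely bounded on any countable set $T\subset H$ with $\int_0^1\sqrt{\log N(\eps,T,\|\cdot\|)}\,d\eps<\infty$. We apply it to a countable, $\|\cdot\|$-dense subset of the unit ball of $S$. Since $W_2$ is continuous in probability, this yields a finite random variable $Z$ with
\begin{equation}\label{eq:Z}
|W_2(g)|\le Z\|g\|_S,\qquad g\in S.
\end{equation}
This inequality and the linearity of $W_1,W_2$ hold almost surely for fixed arguments. All variable arguments below are eventually integrated out, so by Fubini's theorem the exceptional sets can be ignored. From now on we fix a realization of the noise, and the argument is deterministic.

The following lemma describes the effect of changing one parameter at a time. The quantity
\[
V_n(f)=W_2(\dot Kf_0)-\sqrt n\,\ip{\dot Kf,K(f-f_0)}
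\]
need not be bounded, but it enters both formulas and will cancel whenever we use them.

\begin{lemma}\label{lem:exp}
For every fixed $s\in\RR$, uniformly in $(h,f)\in T_n\times H_n$,
\begin{align}
\ell_n(h,f)-\ell_n(0,f)&=hV_n(f)-\tfrac12Jh^2+o(1+h^2),\label{eq:exp1}\\
\ell_n(h,f+s\gamma_n/\sqrt n)-\ell_n(h,f)&=s\bigl(V_n(f)-\tilde I\Delta-ah\bigr)-\tfrac12as^2+o(1+|h|).\label{eq:exp2}
\end{align}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:exp}}

Write $K_\theta=K+\theta B_\theta$, with $B_0=\dot K$. By Assumption~\ref{asspt}(ii) and (iii), the operators $B_\theta:H\to S$ are uniformly bounded and $\|B_\theta-\dot K\|_{H\to S}\le D_2|\theta|$. Hence $B_\theta f\to\dot Kf_0$ and $\theta B_\theta\gamma_n\to0$ in $S$, uniformly in $|\theta|\le\eps_n$ and $f\in H_n$. By \eqref{eq:Z} these limits can be taken inside $W_2$.

Because $K_\theta f-Kf_0=K(f-f_0)+\theta B_\theta f$, the left side of \eqref{eq:exp1} equals
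\[
hW_2(B_\theta f)-h\sqrt n\,\ip{B_\theta f,K(f-f_0)}-\tfrac12h^2\|B_\theta f\|^2 .
\]
Replacing $B_\theta f$ by $\dot Kf_0$ in the first and last terms costs $o(|h|+h^2)$. Replacing it by $\dot Kf$ in the middle term costs $O(h^2\eps_n)$. This proves \eqref{eq:exp1}.

In the same way, the left side of \eqref{eq:exp2} equals
\begin{align*}
&s\bigl[W_1(\gamma_n)+W_2(K_\theta\gamma_n)\bigr]-s\sqrt n\,\ip{f-f_0,(I+K^*K)\gamma_n}\\
&\qquad-sh\bigl[\ip{K_\theta\gamma_n,B_\theta f}+\ip{B_\theta\gamma_n,K(f-f_0)}\bigr]-\tfrac12s^2\bigl[\|\gamma_n\|^2+\|K_\theta\gamma_n\|^2\bigr].
\end{align*}
By \eqref{eq:as}, \eqref{eq:Delta} and \eqref{eq:Ja}, the three square brackets tend uniformly to $W_2(\dot Kf_0)-\tilde I\Delta$, to $a$ and to $a$. In the remaining term, \eqref{eq:bias} lets us replace $(I+K^*K)\gamma_n$ by $(I+K^*K)\gamma_f=K^*\dot Kf$, at a cost $o(1)$. This proves \eqref{eq:exp2}. \qed

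\subsection{Proof of Theorem~\ref{thm:main}}

Let $p_n(h,f)=C_n\,w(h/\sqrt n)\,e^{\ell_n(h,f)}$ be the posterior density of $(h,f)$ relative to $dh\,d\pi_f(f)$, and let $p_n(h)$ be its marginal. Let $\phi$ be the density of the $N(\Delta,\tilde I^{-1})$-distribution. We must show that $\int|p_n(h)-\phi(h)|\,dh\to0$.

By \eqref{eq:shift}, the image of the restriction of $\pi_f$ to $H_n$ under the map $f\mapsto f+s\gamma_n/\sqrt n$ is at most $(1+o(1))\pi_f$. Also $w(h/\sqrt n)\to w(0)>0$ uniformly on $T_n$. Consequently, for fixed $s$ and uniformly in $h,u\in T_n$,
\begin{equation}\label{eq:key}
\int_{H_n}e^{\ell_n(u,f+s\gamma_n/\sqrt n)-\ell_n(h,f)}\,p_n(h,f)\,d\pi_f(f)\le\bigl(1+o(1)\bigr)\,p_n(u).
\end{equation}

\subsubsection*{Step 1: the rate.}
Since $a<J$, we can fix $\lambda\in(1/2,1)$ with $c:=\frac12(1+\lambda)J-a>0$. Consider the gains in log-likelihood from shrinking $h$ and from shifting $f$,
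\[
G_1=\ell_n(\lambda h,f)-\ell_n(h,f),\qquad
G_2=\ell_n\bigl(h,f+\operatorname{sign}(h)\gamma_n/\sqrt n\bigr)-\ell_n(h,f).
\]
Apply \eqref{eq:key} with $(u,s)=(\lambda h,0)$ and with $(u,s)=(h,\operatorname{sign}(h))$, and integrate over $h$. For large $n$ this gives
\[
\int_{T_n}\int_{H_n}\bigl(e^{G_1}+e^{G_2}\bigr)\,p_n(h,f)\,d\pi_f(f)\,dh\le\bigl(1+o(1)\bigr)\Bigl(\frac1\lambda+1\Bigr)\le3 .
\]
Fix $M>0$. By Markov's inequality, the part of $T_n\times H_n$ where $\max(G_1,G_2)>M$ has posterior mass at most $3e^{-M}$. On the other part, Lemma~\ref{lem:exp} shows that
\[
\frac M{1-\lambda}+M|h|\ \ge\ \frac{G_1}{1-\lambda}+|h|G_2=ch^2-\tilde I\Delta h-\tfrac12a|h|+o(1+h^2).
\]
As $c>0$, this forces $|h|\le L$ for all large $n$, where $L$ does not depend on $n$. Together with \eqref{eq:as}, we conclude that
\begin{equation}\label{eq:tight}
q_n(h):=1_{|h|\le L}\int_{H_n}p_n(h,f)\,d\pi_f(f)\quad\text{has mass}\quad m_n:=\int q_n\ge1-3e^{-M}-o(1).
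\end{equation}

\subsubsection*{Step 2: the shape.}
Fix $r\in\RR$. Use \eqref{eq:exp1} to pass from $(h,f)$ to $(h+r,f)$, and then \eqref{eq:exp2} with $s=-r$. Uniformly in $|h|\le L$ and $f\in H_n$,
\begin{align*}
\ell_n(h+r,f-r\gamma_n/\sqrt n)-\ell_n(h,f)
&=r\tilde I\Delta-(J-a)\bigl(hr+\tfrac12r^2\bigr)+o(1)\\
&=\log\frac{\phi(h+r)}{\phi(h)}+o(1).
\end{align*}
Inserting this in \eqref{eq:key}, with $(u,s)=(h+r,-r)$, we obtain, uniformly in $h$,
\[
q_n(h)\,\phi(h+r)\le\bigl(1+o(1)\bigr)\,p_n(h+r)\,\phi(h).
\]
Because $\phi$ is bounded and $p_n$ integrates to one, it follows that
\[
E_n(r):=\int\bigl(q_n(h)\phi(h+r)-p_n(h+r)\phi(h)\bigr)^+dh\to0 .
\]
Moreover $E_n(r)\le\sup_{|h|\le L}\phi(h+r)$, which is integrable in $r$. By dominated convergence $\int E_n(r)\,dr\to0$. Now
\[
\phi(u)-p_n(u)=(1-m_n)\phi(u)+\int\bigl(q_n(h)\phi(u)-p_n(u)\phi(h)\bigr)\,dh .
\]
Take positive parts, integrate over $u$, and substitute $u=h+r$. Since $\phi$ and $p_n$ are both probability densities, \eqref{eq:tight} gives
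\[
\tfrac12\int|\phi-p_n|=\int(\phi-p_n)^+\le1-m_n+\int E_n(r)\,dr\le3e^{-M}+o(1).
\]
As $M$ was arbitrary, the theorem follows. \qed

\end{document}
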